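# Simultaneous Divergence of Localization Lengths at the Topological Anderson Transition in Chiral Symmetry Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-dimensional chiral-symmetric systems with a weak topological index are believed to leave the Anderson insulator through a transition at which only one localization length diverges. We prove that this does not happen in the nodal-line lattice model for which it was proposed. The transverse localization lengths, defined by transfer-matrix Lyapunov exponents, diverge at the same critical point as the length along the topological direction, and they do so from both sides. The result holds in all three chiral classes (BDI, AIII, and CII). Its only hypothesis is that an isolated two-dimensional layer is localized at zero energy, which we verify above an explicit disorder strength.

*Introduction*—Whether topology changes the nature of an Anderson transition is a long-standing question [1]. Xiao, Kawabata, Luo, Ohtsuki, and Shindou [2] gave numerical evidence that it does so in the three-dimensional (3D) classes BDI and AIII. For a weak index along $z$, they reported two transitions. The transverse lengths $\xi_x=\xi_y$ diverge at a disorder strength $W_c^{(x)}$, and $\xi_z$ diverges at a larger value $W_c^{(z)}$. A quasi-localized phase lies in between, and $\xi_x$ stays finite across $W_c^{(z)}$.

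Field theories based on polarized vortices were developed to explain this picture [3,4]. Kuang *et al.* [5] extended the 3D numerics to class CII and again found two transitions. They also argued that the corresponding phase in 2D may be an artifact of isotropic finite-size scaling.

In this Letter, we show that $\xi_x$ must diverge at $W_c^{(z)}$ in 3D. Our starting point is the description of tunneling amplitudes as sums over directed paths [6]. A finite $\xi_x$ at $W_c^{(z)}$ would require a corner in the decay rate of these amplitudes as a function of direction. Corners have been excluded for continuum polymers by shear invariance [7], and recently for planar first- and last-passage percolation [8,9]. These results do not apply here: the lattice has no shear invariance, the paths are three-dimensional, and their amplitudes interfere. We give an argument that needs neither positivity nor planarity, and then carry it over to the transverse transfer matrix.

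*Model*—We consider ${\cal H}=\begin{pmatrix}0&h\\h^\dagger&0\end{pmatrix}$ at zero energy on the cubic lattice, with

$$
(h\psi)_z=D_z\psi_z+\tau\psi_{z-1},\qquad D_z=\epsilon_z+t_\perp A. \tag{1}
$$

Here $\psi_z$ is the wave function in layer $z$, $A$ is the adjacency matrix of the square lattice, and $\epsilon_z$ is diagonal. The parameters $P=(W,t_\perp,\tau)$ are positive.

The potentials are $\epsilon=W\omega$, where the $\omega$ are independent and identically distributed real (BDI), complex (AIII), or quaternion (CII) numbers. We require that $|\omega|\le1$, that zero lie in the support of $\omega$, and that $\Pr(|\omega-a|\le\delta)\le2\delta$ for all $a,\delta$. Both topological models in the main text of Ref. [2] are of this form, with $t_\perp=\tau=1$.

We assume that a single layer is localized in the fractional-moment sense [10]. That is, for some $s\in(0,1)$ and $C,m>0$,

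$$
\mathbb E\,|D_\Omega^{-1}(r,r')|^s\le Ce^{-m|r-r'|}. \tag{L}
$$

Here $D_\Omega$ is the restriction of a layer to any finite subset $\Omega$ of the plane or of a rectangular torus, and the constants are locally uniform in $P$. Condition (L) holds for $W\ge54t_\perp$ and every $\tau$ (Sec. A), and it is expected for all $W>0$.

*Lyapunov exponents*—We take the quasi-1D geometry with a periodic $L\times L$ cross section. Along $z$, the finite Lyapunov exponents (LEs) of $h$ are those of the products

$$
Z_{u,v}=M_v\cdots M_{u+1},\qquad M_z=-\tau D_z^{-1},\qquad Z_{u,u}=1. \tag{2}
$$

Let $\gamma_{\max}(L)$ be the largest of them. Reference [2] locates $W_c^{(z)}$ by the zero of $\gamma_{\max}(L\to\infty)$.

Along $x$, let $\gamma_x(L)$ be the smallest modulus of an LE. We define $1/\xi_x=\liminf_{L\to\infty}\gamma_x(L)$, which is the usual definition whenever the limit exists.

*Localization length $\xi_z$*—On the infinite lattice, $-Z_{u,v}/\tau$ is the block of $h^{-1}$ from layer $u+1$ to layer $v$. We show in Sec. A that, for a suitable constant $b$,

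$$
d(r,n)=b-\mathbb E\log|Z_{0,n-1}(r,0)|\qquad(n\ge2) \tag{3}
$$

is subadditive in $(r,n)$. With $e$ the unit vector along $x$, we define

$$
\kappa_z=\lim_{n\to\infty}\frac{d(0,n)}{n},\qquad \kappa_x=\inf_{x\ge1,\;n\ge2}\frac{d(xe,n)}{x}. \tag{4}
$$

Thus $\kappa_z$ is the typical decay rate of the Green function along $z$, and $\kappa_x$ is its slowest typical decay rate per unit distance in $x$.

**Theorem 1.** *Under (L), $\gamma_{\max}(L)\to-\kappa_z$ as $L\to\infty$, and $\kappa_z$ is continuous in $P$.*

The boundary of the insulator is therefore the surface $\kappa_z=0$. Since $\kappa_z+\log\tau$ is independent of $\tau$, every pair $(W,t_\perp)$ has exactly one critical value $\tau_c$. In the insulator, $\xi_z=1/\log(\tau_c/\tau)$.

*Localization lengths $\xi_x,\xi_y$*—Our main results are the following.

**Theorem 2.** *Under (L), $\kappa_z=0$ implies $\kappa_x=0$.*

**Theorem 3.** *Assume (L) near a point $P_c$ with $\kappa_z=0$. For every $g>0$, there are a neighborhood of $P_c$ and infinitely many $L$ for which $\gamma_x(L)\le g$ throughout that neighborhood. Consequently,*

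$$
\xi_x(P_c)=\infty,\qquad \lim_{P\to P_c}\xi_x(P)=\infty. \tag{5}
$$

*The same holds for $\xi_y$ by symmetry.*

The idea behind Theorem 2 is as follows. Suppose that $\kappa_z=0$ but $\mu=\kappa_x>0$. A path then moves along $z$ at no average cost and pays $\mu$ per transverse step. Consider the first height at which the disorder has a fixed small probability of amplifying a wave by $e^{\Gamma R}$, with $R$ large. Up to this height, the transverse cost confines paths to a width of order $R$, so distant columns are nearly independent. A path drifting along $x$ can then pick out a favorable column. This lowers its cost per step below $\mu$, contradicting the definition of $\mu$.

For Theorem 3, we use Theorem 2 to insert a dilute array of tilted paths into $\det h$. This shows that $\log|\det h|$ responds extensively to an imaginary gauge field [11] of strength $g$ along $x$. Such a response is impossible unless a transverse LE lies in $[-g,g]$.

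*Quasi-localized phase*—Equation (5) excludes a transition between a quasi-localized phase and the insulator across which $\xi_x$ remains finite. This is the transition at $W_c^{(z)}$ in the phase diagram of Ref. [2].

The exclusion is unconditional on the critical surface for $W\ge54t_\perp$. The simulated values, $W_c^{(z)}\approx29$ (BDI) and $9.8$ (AIII), lie below this threshold. There the conclusion is conditional on (L): the reported phase diagram could survive only if an isolated layer violated (L).

*Summary and discussion*—We have shown that all three localization lengths diverge together at the boundary of the insulator, in all three chiral classes. The slowly decaying rays found in Theorem 2 may be almost parallel to $z$. This suggests that isotropic scaling is unreliable in 3D, as proposed for 2D in Ref. [5].

Our proof has three limitations. It gives no exponent for the divergence of $\xi_x$. It does not exclude a re-entrant window with $\nu_z>0$ in which $\xi_x$ is finite but diverges again at $W_c^{(z)}$, although no such behavior has been reported. It also uses the one-way hopping of Eq. (1), so it does not cover the two-way variants studied in Refs. [2,5].

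---

## Supplemental Material

Section A proves the estimates that control interference. Section B derives two consequences of $\kappa_z=0$. Sections C, D, and E prove Theorems 1, 2, and 3, respectively.

For sites, $|r|$ is the maximum norm. The symbol $\|\cdot\|$ denotes the $\ell^1$ norm and its operator norm. Constants are locally uniform in $P$. For quaternion matrices, $|\det|$ is the square root of the determinant of the complex representation. The Schur, Jacobi, and Hadamard formulas hold for this modulus.

### A. Layer localization and gluing of amplitudes

To verify (L), expand $D_\Omega^{-1}(r,r')$ in self-avoiding walks [12]. Each step contributes $-t_\perp$. Each site contributes a factor $(\epsilon-\Sigma)^{-1}$, where $\Sigma$ is independent of the potentials at that site and at earlier sites of the walk. Averaging in the order of the walk bounds each $s$th moment by $(2/W)^s/(1-s)$. There are at most $4\cdot3^{k-1}$ walks of length $k$, so (L) holds if $3(2t_\perp/W)^s<1-s$. For $s=0.7$, this is true when $W\ge54t_\perp$.

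By (L), the resolvent identity, and the Cauchy–Schwarz inequality, the entries of $D_\Omega^{-1}$ converge in probability as $\Omega$ exhausts the plane, either as a subset or as a torus. They are also continuous in $P$ in probability. This defines $M_z$ on the plane. Independence of the layers gives, in every geometry,

$$
\mathbb E|Z_{0,n}(r',r)|^s\le C^ne^{-m|r'-r|/2}. \tag{S1}
$$

In particular, the rows and columns of $Z$ decay exponentially, and the series below converge absolutely almost surely.

Let $B$ be a square matrix in which the potentials $\epsilon_w$, $w\in S$, each enter one entry additively, in distinct rows and columns. Its other data are independent of these potentials. A *reduction* $B'$ is obtained by choosing, for each $w\in S$, either to delete the row and column containing $\epsilon_w$ or to set $\epsilon_w=0$. The first bound below is a form of Mahler's inequality [13].

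**Lemma 1.** *For every $k\ge1$, the $L^k$ norms of*

$$
\log_+\frac{|\det B'|}{|\det B|}\qquad\text{and}\qquad\log_+\frac{|\det D_\Omega|}{|\det D_{\Omega\setminus S}|}
$$

*are at most $C_k|S|$.*

*Proof.* By the triangle inequality, it suffices to treat one site. We have $|\det B|=|\alpha\epsilon+\beta|$, where $|\alpha|$ and $|\beta|$ are the two reduced determinants. If $|\beta|\ge2W|\alpha|$, then $|\det B|\ge|\beta|/2\ge c\max(|\alpha|,|\beta|)$. Otherwise $|\alpha|\ge c\max(|\alpha|,|\beta|)$ and $\Pr(|\det B|\le\delta|\alpha|)\le2\delta/W$. This proves the first bound.

The second ratio equals $|\epsilon_w-t_\perp^2\sum_{r,r'\sim w}D_{\Omega\setminus w}^{-1}(r,r')|$, which has a bounded $s$th moment by (L). ∎

**Lemma 2 (gluing).** *Let $f$ be a row vector and $\psi$ a column vector, both exponentially decaying. Let $f,\psi,w,w'$ be independent of the layers involved. There is a constant $b$ such that, conditionally on $f,\psi,w,w'$,*

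$$
\mathbb E\log_+\frac{|f(w)||\psi(w)|}{|fM\psi|}\le b, \tag{S2}
$$

$$
\mathbb E\log_+\frac1{|Z_{0,n}(w',w)|}\le b(n+|w'-w|)\quad(n\ge1), \tag{S3}
$$

$$
\mathbb E\log_+\frac{|f(w')||\psi(w)|}{|fZ_{0,n}\psi|}\le b(n+|w'-w|)\quad(n\ge3). \tag{S4}
$$

*The same bounds hold for $L^k$ norms, with constants $b_k$. They hold on the plane, on tori, and on squares.*

*Proof.* In finite volume, $|fD^{-1}\psi|=|\det B|/|\det D|$ with $B=\begin{pmatrix}D&\psi\\f&0\end{pmatrix}$. Delete the neighbors of $w$ and set $\epsilon_w=0$. If $S$ consists of $w$ and its neighbors, the reduced determinant is $|f(w)||\psi(w)||\det D_{\Omega\setminus S}|$. Lemma 1 gives (S2).

Next take $f=\delta_{w'}$, $\psi=\delta_w$, and a shortest path of length $\ell$ between these sites. Delete the neighbors of the path and set $\epsilon=0$ on it. The reduced determinant is $t_\perp^\ell|\det D_{\Omega\setminus S}|$, with $|S|\le C(1+\ell)$. This gives (S3) for $n=1$.

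Fatou's lemma extends both bounds to the plane. Applying (S2) to the remaining layers and enlarging $b$ gives (S3) and (S4). ∎

We call three layers used as in (S4) a *connector*. By Markov's inequality, a gluing layer or a connector loses at most twice its bound with conditional probability at least $1/2$.

Equation (S2), applied to a layer between two blocks, gives

$$
d(r+r',n+n')\le d(r,n)+d(r',n').
$$

Hence $\kappa_z=\inf_nd(0,n)/n$. Equation (S3) gives $d(r,n)\le C(n+|r|)$. By (S1) and (S3), $\log|Z_{0,n}(r,0)|$ is bounded in $L^2$. Therefore $d$ is continuous in $P$ and is the limit of its finite-volume versions.

### B. Consequences of criticality

In this section $\kappa_z=0$ and $\mu=\kappa_x$. Reflection symmetry gives $2d(xe,n)\ge d(0,2n)\ge0$. Thus $\mu\ge0$, and $d(xe,n)\ge\mu|x|$ for every integer $x$.

**Lemma 3.** *For $0\le g\le\mu$ and every $n\ge1$,*

$$
\mathbb E\sup_r\big[\log|Z_{0,n}(r,0)|+gr_x\big]\le b.
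$$

*Proof.* Let $Y$ be a maximizer over $|r|\le\rho$, with ties broken uniformly at random. By reflection symmetry, $\mathbb EY_y=0$.

Glue $k$ independent blocks, each starting where the preceding one ends. The endpoint is a sum of $k$ independent copies of $Y$. Add a connector to $x_ke$, where $x_k=\lfloor k\,\mathbb EY_x\rfloor$. By the law of large numbers, the connector costs $o(k)$ on average. For the resulting height $n_k$,

$$
-gx_k\ge-d(x_ke,n_k)\ge k\big(\mathbb E\log|Z_{0,n}(Y,0)|-b\big)-o(k).
$$

Divide by $k$, and let first $k$ and then $\rho$ tend to infinity. ∎

The next lemma says that choosing the starting point in view of the disorder yields no substantial profit.

**Lemma 4.** *For every $\delta>0$ and all sufficiently large $\ell$, the following holds for every $n\ge1$. If an integer $J\ge0$ and a site $Y$ are determined by layers $1,\dots,n$, then*

$$
\mathbb E\big[\log|Z_{0,n}(Y,Je)|+\mu(Y_x-J)\big]\le\delta\ell+C\,\mathbb E(J-\ell)_+. \tag{S5}
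$$

*The constant $C$ is independent of $\delta,\ell,n$.*

*Proof.* Choose $(x_0,n_0)$ with $d(x_0e,n_0)\le(\mu+\delta/2)x_0$, and put $n'=n_0\lceil\ell/x_0\rceil+4$. For $x\ge0$, let $k=\lfloor\min(x,\ell)/x_0\rfloor$. Then

$$
\begin{aligned}
d(xe,n')&\le k\,d(x_0e,n_0)+d((x-kx_0)e,2)+d(0,n'-kn_0-2)\\
&\le\mu x+\delta\ell/2+C(x-\ell)_++o(\ell).
\end{aligned}
$$

The error is uniform in $x$, because $d(0,j)=o(j)$.

Place $n'$ independent layers before the given ones, and use the last of them to glue at $Je$. Lemma 3 for the combined block gives

$$
\mathbb E\big[\log|Z_{0,n}(Y,Je)|+\mu Y_x-d(Je,n')\big]\le b.
$$

The two inequalities give (S5). ∎

### C. Lyapunov exponent along the topological direction

We use coarse-grained fractional moments, a standard tool for directed polymers [14]. Tile the plane by cells $Q_a=Ra+[0,R)^2$, $a\in\mathbb Z^2$, with projectors $1_a$. Define

$$
V_a(u,v)=\|1_aZ_{u,v}1_0\|.
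$$

Suppose that $0<q\le1$ and $\sum_a\mathbb EV_a(0,n)^q\le e^{q\lambda n}$. Expanding over sequences of cells gives

$$
\mathbb E\|Z_{0,kn}\delta_0\|^q\le e^{q\lambda kn}. \tag{S6}
$$

Jensen's inequality then implies $-\kappa_z\le\lambda$. In particular,

$$
\kappa_z=0\quad\Longrightarrow\quad\sum_a\mathbb EV_a(0,n)^q\ge1\quad\text{for all }n,R,q. \tag{S7}
$$

**Lemma 5.** *Let $\lambda>-\kappa_z(P_0)$. There are $q\in(0,1]$, $C$, and a neighborhood of $P_0$ in which $\mathbb E\|Z_{0,n}\delta_0\|^q\le Ce^{q\lambda n}$ for all $n$. This holds on the plane and on all tori with sufficiently long sides.*

*Proof.* Rescaling $\tau$, we may assume $\kappa_z(P_0)=0$ and $\lambda>0$. Let $X_n=\sup_r\log|Z_{0,n}(r,0)|$. Lemma 3 gives $\mathbb EX_n\le b$.

Gluing long blocks along the $z$ axis and using the law of large numbers gives $\mathbb E(\log|Z_{0,n}(0,0)|)_-=o(n)$. Hence $\mathbb E(X_n)_+=o(n)$.

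Take $R=\lceil\lambda n/8b\rceil$. A connector from the origin to the best starting point in $Q_0$ shows that

$$
\Pr\Big(\sup_{r\in Q_0,\,r'}|Z_{0,n}(r',r)|\ge e^{\lambda n/2}\Big)\le2\Pr\big(X_{n+3}\ge\lambda n/4-O(1)\big)\to0.
$$

Set $q=\Lambda/n$. For large $n$, (S1) gives $(\mathbb EV_a^{2q})^{1/2}\le e^{\Lambda(C'-c'|a|)}$, where $C',c'>0$ are independent of $\Lambda$ and $n$. Cells with $|a|>2C'/c'$ therefore contribute at most $e^{-\Lambda c'|a|/2}$ each. By Cauchy–Schwarz, each remaining cell has $\mathbb EV_a^q\le e^{\Lambda\lambda/2}+o(1)$. Taking $\Lambda$ and then $n$ large makes $e^{-q\lambda n}\sum_a\mathbb EV_a^q$ smaller than $1/100$.

With $n,R,q$ fixed, this sum is continuous in $P$, by (S1). On a large torus, use tiles of side $R$, with a narrower last row and column. Each tile is covered by at most four cells of a shifted grid, and each such cell meets at most nine tiles. The corresponding sum is thus at most $36$ times the planar one, up to $o(1)$.

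Equation (S6) now applies in all these cases. Equation (S1) handles the layers left over after the last full block. ∎

*Proof of Theorem 1.* Lemma 5 gives $\limsup_L\gamma_{\max}(L)\le-\kappa_z$ and lower semicontinuity of $\kappa_z$. Subadditivity on the torus gives $\gamma_{\max}(L)\ge-d_L(0,n)/n$, where $d_L\to d$. This proves the opposite bound. Finally, $\kappa_z$ is upper semicontinuous, since it is an infimum of continuous functions. ∎

### D. Vanishing of the transverse decay rate

Suppose that $\kappa_z=0$ and $\mu=\kappa_x>0$. We choose a large $\Gamma$, then an integer $K$, then a small $p\le1/2$, and finally let $R\to\infty$. Put

$$
q=1/R,\qquad\theta=\min(\mu,m)/4,\qquad B_k=\bigcup_{|a|\le k}Q_a.
$$

Factors polynomial in $R$ become $1+o(1)$ when raised to the power $q$. The constants $C,C_0,C_1,C_2$ are independent of $\Gamma,K,p,R$.

A *gain* from $u$ to $v$, with $0\le u<v$, is the event that

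$$
\log|Z_{u,v}(r',r)|+\mu|r'-r|\ge\Gamma R\quad\text{for some }r\in Q_0,\ r'\in B_{K+1}. \tag{S8}
$$

Let $\sigma$ be the first height at which a gain ends. It is a stopping time for the layers. Let $N$ be the least integer with $\Pr(\sigma\le N)\ge p$, so that $\Pr(\sigma<N)<p$.

#### 1. Gains occur

We claim that $N\le e^{C_0\Gamma R}$ if $K\ge C_0\Gamma$.

There is a site $r_0$ for which $\log|M(r_0,0)|+\mu|r_0|\ge2b+1$ has probability $p_1>0$. Otherwise the Schur test would make $M$ bounded on $\ell^2$, and $D$ would be bounded below. This is impossible, because $A$ has zero in its spectrum and $\epsilon$ is arbitrarily small on arbitrarily large squares.

Alternate $k=\lceil\Gamma R\rceil$ such layers with gluing layers, each losing at most $2b$. With probability at least $(p_1/2)^k$, this produces a gain from $0$ to $kr_0$ within $2k$ layers. Repeating the attempt in $\lceil(2/p_1)^k\rceil$ disjoint blocks proves the claim.

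#### 2. Moment bound before a gain becomes likely

Define

$$
V_a^{(n)}=\max_{0\le u\le v\le n}V_a(u,v),\qquad\Psi(n)=\sum_ae^{\theta|a|}\,\mathbb E\big(V_a^{(n)}\big)^q.
$$

By (S1), $\Psi(n)$ is finite and $\Psi(10)\le C$. Splitting at height $n$ gives $\Psi(n+n')\le\Psi(n)\Psi(n')$. We show that, for suitable $K$ and $p$,

$$
\Psi(N+9)\le e^{C_2\Gamma}. \tag{S9}
$$

It suffices to bound $\Psi(N-1)$. Let $\chi$ project onto $B_K$. For $r\in Q_0$, put $\psi_j=Z_{u,j}\delta_r$ and $\varphi_j=(t_\perp/\tau)[A,\chi]\psi_j$. The resolvent identity gives $M_j\chi\psi_{j-1}=\chi\psi_j+M_j\varphi_j$. Therefore, for $u\le v'\le v$,

$$
\psi_v=Z_{v',v}\chi\psi_{v'}+\sum_{j=u+1}^{v'}Z_{j,v}M_j\varphi_j. \tag{S10}
$$

For $j<\sigma$, no gain has occurred, so

$$
\|\chi\psi_j\|\le Ce^{\Gamma R},\qquad\|\varphi_j\|\le CKR\,e^{\Gamma R-\mu KR}.
$$

If $v<\sigma$, use (S10) with $v'=v$. If $u<\sigma\le v$, use it with $v'=\sigma-1$. If $\sigma\le u$, the whole propagation takes place after $\sigma$. The three cases together give

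$$
V_a^{(N-1)}\le Ce^{\Gamma R}1_{|a|\le K}+3\sum_{a'}\max_{1\le j<N}\alpha_j(a')\beta_j(a,a'), \tag{S11}
$$

where

$$
\beta_j(a,a')=\max_{j\le u\le v<N}\|1_aZ_{u,v}1_{a'}\|,
$$

$$
\alpha_j(a')=1_{\sigma=j}\delta_{a',0}+Ce^{\Gamma R}\big(1_{\sigma=j}+NKRe^{-\mu KR}\big)\|1_{a'}M_j1_{B_{K+1}}\|.
$$

The factor $\alpha_j$ depends only on layers up to $j$. The factor $\beta_j$ depends only on later layers and is nonincreasing in $j$. With $m_j=\max_{i\le j}\alpha_i^q$ and $m_0=0$, we have

$$
\max_j(\alpha_j\beta_j)^q\le\sum_j(m_j-m_{j-1})\beta_j^q.
$$

Independence then gives

$$
\mathbb E\max_j(\alpha_j\beta_j)^q\le\mathbb E\max_j\alpha_j^q\cdot\mathbb E\big(V_{a-a'}^{(N-1)}\big)^q.
$$

Inserting this into (S11) yields

$$
\Psi(N-1)\le CK^2e^{\Gamma+\theta K}+3^q\eta\,\Psi(N-1),\qquad\eta=\sum_{a'}e^{\theta|a'|}\,\mathbb E\max_j\alpha_j(a')^q. \tag{S12}
$$

By (L), a union bound, and Jensen's inequality,

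$$
\Big(\mathbb E\max_{j<N}\|1_{a'}M_j1_{B_{K+1}}\|^{2q}\Big)^{1/2}\le2N^{q/s}e^{-m(|a'|-K-2)_+}.
$$

Using Cauchy–Schwarz, $\Pr(\sigma<N)<p$, and $N^q\le e^{C_0\Gamma}$, we obtain

$$
\eta\le p+CK^2e^{\Gamma+\theta K+C_0\Gamma/s}\big(\sqrt p+e^{C_0\Gamma-\mu K}\big).
$$

Since $\theta\le\mu/4$, taking $K=\lceil C_1\Gamma\rceil$ with $C_1$ large, and then $p$ small, gives $\eta\le1/3$. Equation (S12) now proves (S9).

#### 3. Propagation with a small loss

There are $K'$ and $p_0>0$, independent of $R$, with the following property. For each $0\le n<N$, there is a deterministic cell $a(n)$ with $|a(n)|\le K'$ and $a_x(n)\ge0$ such that

$$
\Pr\big(|Z_{0,n}(r',r)|\ge e^{-\Gamma R/7}\text{ for some }r\in Q_0,\ r'\in Q_{a(n)}\big)\ge p_0. \tag{S13}
$$

To see this, apply (S7) with exponent $q/2$. By (S9), the cells with $|a|>K'=\lceil C\Gamma\rceil$ contribute at most $1/4$. Among the other cells, the events $V_a<e^{-\Gamma R/8}$ contribute at most $(2K'+1)^2e^{-\Gamma/16}$, which is below $1/4$ for large $\Gamma$. Cauchy–Schwarz gives

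$$
\frac12\le e^{C_2\Gamma/2}\sum_{|a|\le K'}\Pr\big(V_a(0,n)\ge e^{-\Gamma R/8}\big)^{1/2}.
$$

Some cell therefore has a probability bounded below. Reflection makes its $x$ coordinate nonnegative. Finally, $V_a$ is at most $R^2$ times the largest matrix element, which gives (S13).

#### 4. A gain between prescribed heights

There are $K''$ and $p'>0$, independent of $R$, such that

$$
\Pr\Big(\max_{|r|\le K''R}\big[\log|Z_{0,N+9}(r,0)|+\mu r_x\big]\ge\Gamma R/2\Big)\ge p'. \tag{S14}
$$

By the symmetries of the square, a gain with $|r'-r|=r'_x-r_x$ ends by height $N$ with probability at least $p/4$. Let $v$ be the first height at which such a gain ends. Given $v$, the later layers are independent of the earlier ones.

Append a connector and a block of $N-v$ layers as in (S13), starting in the cell of $r'$. Both succeed with conditional probability at least $p_0/2$. The connector loses at most $3bR$, and the $x$ coordinate of the endpoint decreases by at most $R$. Thus, with probability at least $pp_0/8$,

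$$
\log|Z_{u,N+3}(r'',r)|+\mu(r''_x-r_x)\ge(6\Gamma/7-3b-\mu)R \tag{S15}
$$

for some $0\le u<N$, $r\in Q_0$, and $r''\in B_{K+K'+1}$.

Now take the largest $u$ for which (S15) holds. This choice depends only on the layers above $u$. Before them, place three pieces:

1. a connector starting at the site $-Ra(u)$;
2. a block of $u$ layers as in (S13), from $Q_{-a(u)}$ to $Q_0$;
3. a connector to $r$.

They succeed with conditional probability at least $p_0/4$. They lose at most $(\Gamma/7+6b)R$ and do not decrease the total displacement along $x$.

The total height is now exactly $N+9$. Fixing the value of $a(u)$ reduces the probability by at most a factor $(2K'+1)^2$. For large $\Gamma$, we have $5\Gamma/7-9b-\mu\ge\Gamma/2$. A translation gives (S14).

#### 5. Searching among columns

Put $n=N+9$. Let $Z'$ be obtained by resampling the disorder outside the column above $B_k$. The resolvent identity gives

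$$
Z_{0,n}-Z'_{0,n}=\tau^{-1}\sum_{j=1}^nZ_{j-1,n}(\epsilon_j-\epsilon'_j)Z'_{0,j}.
$$

Only cells with $|a|>k$ contribute to the middle factor. Since $Z'$ has the same law as $Z$, Cauchy–Schwarz, (S9), and Step 1 imply

$$
\mathbb E\max_{|r|\le K''R}|(Z_{0,n}-Z'_{0,n})(r,0)|^{q/2}\le C_\Gamma e^{-\theta k/2}.
$$

Here $C_\Gamma$ is independent of $R$ and $k$. By Markov's inequality, this maximum is below $\frac12e^{-\mu K''R}$ except with probability $C'_\Gamma e^{-\theta k/2}$. A matrix element that realizes the event in (S14) has modulus at least $e^{-\mu K''R}$. Outside the exceptional event, its value for $Z$ is therefore at least half its value for $Z'$.

Let $J$ be the least nonnegative multiple of $R$ for which some $Y$ with $|Y-Je|\le K''R$ satisfies

$$
\log|Z_{0,n}(Y,Je)|+\mu(Y_x-J)\ge\Gamma R/2-1. \tag{S16}
$$

The translates of $B_k$ by $3kRie$, $i=0,\dots,k-1$, are disjoint. Resample independently outside each of them. The resulting $k$ copies of the event in (S14) are independent, so

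$$
\Pr(J>3k^2R)\le(1-p')^k+C'_\Gamma ke^{-\theta k/2}.
$$

This bound is uniform in $R$. Hence there is a fixed $\Lambda$ with $C\,\mathbb E(J-\Lambda R)_+\le R$ for all large $R$, where $C$ is the constant in (S5).

Apply Lemma 4 with $\ell=\Lambda R$ and $\delta=1/\Lambda$. Together with (S16), it gives $\Gamma R/2-1\le2R$. This is false for $\Gamma>4$ and large $R$, which proves Theorem 2. ∎

### E. Lyapunov exponents along the transverse direction

#### 1. Determinants and transfer matrices

Consider an $X\times L\times L$ torus. Let $h(g)$ be obtained by multiplying the hoppings in the $\pm x$ directions by $e^{\pm g}$. If $h_j$ is the restriction of $h$ to the $j$th slice normal to $x$, the transfer matrix is

$$
T_j=\begin{pmatrix}-h_j/t_\perp&-1\\1&0\end{pmatrix}.
$$

Exchanging its two components conjugates $T_j$ to $T_j^{-1}$. Since the slices are independent and identically distributed, the LEs $\gamma_i$ are symmetric about zero.

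We use two published results.

- Spectral duality [15] states that
$$
|\det h(g)|=t_\perp^{XL^2}e^{gXL^2}\,|\det(T_X\cdots T_1-e^{-gX})|.
$$
- The theorem of Aoun and Sert [16] concerns products of independent, identically distributed invertible complex matrices with $\mathbb E\log^2\max(\|T\|,\|T^{-1}\|)<\infty$. Almost surely, the ordered eigenvalues $\lambda_i$ of a product of length $X$ satisfy $X^{-1}\log|\lambda_i|\to\gamma_i$.

For quaternions, we apply both in the complex representation.

If no LE lies in $[-g,g]$, these results show that $X^{-1}\log|\det h(g)|$ and $X^{-1}\log|\det h(0)|$ both converge to $L^2\log t_\perp+\sum_{\gamma_i>0}\gamma_i$. Both sequences are bounded above by Hadamard's inequality, and their negative parts are bounded in $L^2$ by Lemma 1. Thus

$$
\gamma_x(L)>g\quad\Longrightarrow\quad\lim_{X\to\infty}\frac1X\,\mathbb E\log\frac{|\det h(g)|}{|\det h(0)|}=0. \tag{S17}
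$$

We show that the right-hand statement fails near $P_c$.

#### 2. Upper bound without the gauge field

We have $|\det h(0)|=\prod_z|\det D_z|\cdot|\det(1-Z_{0,L})|$. Apply Hadamard's inequality, Lemma 5, and $\mathbb E\log(1+\zeta)\le q^{-1}\log(1+\mathbb E\zeta^q)$. For every $\lambda>0$, there is a neighborhood of $P_c$ in which, for large $X$ and $L$,

$$
\mathbb E\log|\det h(0)|\le L\,\mathbb E\log|\det D|+XL(\lambda L+C_\lambda). \tag{S18}
$$

Here $D$ is one layer on the $X\times L$ torus.

#### 3. Lower bound with the gauge field

Fix $x_0\ge1$ and $n\ge2$, and let $\rho$ be large. Take $X$ and $L$ to be multiples of $n\rho^3$. In layer $jn$, mark the grid

$$
I_j=(\rho\mathbb Z)^2+jx_0e.
$$

These grids close up periodically in $z$. The total number of marked sites is ${\cal N}=XL^2/(n\rho^2)$.

In layers $jn,\dots,jn+n-1$, place walls one site thick that cut the plane into square patches with period $\rho^3$. Choose them midway between points of $I_j$, so that they are at distance at least $\rho/4$ from $I_j\cup I_{j+1}$. Each patch contains $\rho^4$ points of each of the two grids.

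Reduce $h(g)$ as follows. Delete the walls, the in-plane neighbors of all marked sites, and all unmarked sites of layer $0$. Set $\epsilon=0$ on the marked sites. At most $XL+5{\cal N}+2n{\cal N}/\rho$ sites are involved.

The row and the column of each marked site now contain only the entry $\tau$. After expanding along them, the matrix is block triangular, because layer $0$ no longer closes the cycle in $z$. Its diagonal blocks factorize over the patches.

By Jacobi's identity, a patch between two marked layers contributes its layer determinants times

$$
\big|\det[\tau^{-1}Z^{\rm patch}_{0,n-1}(I_{j+1},I_j)]\big|\,e^{gx_0\rho^4}.
$$

The last factor appears because the gauge field can be removed inside a patch. The remaining parts of the marked layers contribute only their own determinants, which are independent of $g$ for the same reason.

Use the first part of Lemma 1 for the reduction, and the second part to restore the full layer determinants. This gives

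$$
\mathbb E\log|\det h(g)|\ge L\,\mathbb E\log|\det D|+{\cal N}\big(gx_0+f_\rho-C_*-Cn/\rho\big)-CXL, \tag{S19}
$$

where

$$
f_\rho=\rho^{-4}\,\mathbb E\log|\det Z^{\rm patch}_{0,n-1}(I_{j+1},I_j)|.
$$

The constant $C_*$ is independent of $x_0,n,\rho$.

We claim that, for fixed $x_0$ and $n$, locally uniformly in $P$,

$$
f_\rho\ge-d(x_0e,n)-o(1)\qquad(\rho\to\infty). \tag{S20}
$$

Pair each point of $I_j$ with its translate by $x_0e$. By (S1), all off-diagonal entries of the patch matrix are at most $e^{-c\rho}$, except with exponentially small probability. By the $L^k$ version of (S3), all diagonal entries are at least $e^{-\sqrt\rho}$, except with a probability smaller than every power of $1/\rho$. Outside these exceptional events, the modulus of the determinant is at least half that of the product of its diagonal entries.

The exceptional events are negligible. Indeed, choose disjoint paths that take $x_0$ steps along $x$ and then run along $z$. Reduce Jacobi's minor by deleting all other sites of the patch and setting $\epsilon=0$ on the paths. What remains is a product of hoppings. Lemma 1 and Hadamard's inequality then bound the negative part of the log-determinant by $O(\rho^6)$ in $L^2$.

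Finally, the mean logarithm of each diagonal entry tends to $b-d(x_0e,n)$, because the walls recede to infinity. This proves (S20).

#### 4. Proof of Theorem 3

By Theorem 2, there is a pair $(x_0,n)$ with $d(x_0e,n)\le gx_0/2$ at $P_c$. Subadditivity allows us to replace it by a multiple for which $gx_0/2\ge C_*+3$.

Choose $\rho$ large. By (S20) and the continuity of $d$, the bracket in (S19) is at least $1$ in a neighborhood of $P_c$. Take $\lambda=1/(2n\rho^2)$ in (S18), shrinking the neighborhood if necessary. Then

$$
\frac1{XL^2}\,\mathbb E\log\frac{|\det h(g)|}{|\det h(0)|}\ge\frac1{2n\rho^2}-\frac{C+C_\lambda}{L}.
$$

The right-hand side is positive for all large multiples $L$ of $n\rho^3$, and it does not depend on $X$. By (S17), $\gamma_x(L)\le g$ for these $L$ throughout the neighborhood. ∎
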